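\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ca}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\sloppy
\title{Poisson cohomology of almost abelian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smooth Poisson cohomology of the dual of $\R\ltimes_A\R^{n-1}$ for an arbitrary matrix $A$. We compute its Hausdorff quotient and find, in each degree, the exact condition on $A$ for it to be Hausdorff. For the ``book'' case $A=\mathrm{Id}$, and for every expanding $A$, we obtain the cohomology of all open subsets. For $n\geq 3$ we characterize the matrices and domains with finite-dimensional cohomology.
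\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson structure $\Lambda$ makes the multivector fields on a manifold into a complex, with differential $[\Lambda,\cdot]$. The resulting Poisson cohomology \cite{Lich} records the Casimir functions, the outer infinitesimal symmetries and the first order deformations of $\Lambda$.

Even for linear Poisson structures, few computations with smooth coefficients have been published. They include compact Lie algebras \cite{GW} and Lie algebras of dimension three \cite{HZ,MZ}. Bursztyn and Lima \cite{BL} recently added an example in each dimension, the book structure $\partial_t\wedge E$ on $\R\times\R^{n-1}$, where $E$ is the Euler vector field. They show that its cohomology is the algebra generated by $\partial_t$ and the linear vector fields on $\R^{n-1}$, modulo $E$. Their result applies to open sets whose projection to $\R^{n-1}$ has connected fibers and an image that is star-shaped about $0$.

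Our aim is to remove both restrictions in that theorem, the one on the domain and the one on the vector field. Let $A\neq0$ be an endomorphism of $V=\R^{n-1}$, let $X(u)=Au$, and consider
$$
\Lambda_A=\partial_t\wedge X\qquad\text{on }\ \R^n=\R\times V.
$$
These are the Poisson structures dual to the \emph{almost abelian} Lie algebras, that is, the non-abelian ones with an abelian ideal of codimension one. The two-dimensional leaves are the products of $\R$ with the nonconstant orbits of $X$. We call $A$ \emph{expanding} if its eigenvalues have positive real part. In that case the leaves are still arranged as the pages of a book, bound along the $t$-axis. We prove the following.

\begin{itemize}
\item For every $A$, we compute the Hausdorff quotient of the cohomology of $\R^n$ (Theorem~\ref{thm:main}). No semisimplicity, hyperbolicity or arithmetic hypothesis is needed.
\item We decide in each degree whether the cohomology is Hausdorff. The only obstructions are small divisors and Jordan blocks of size at least three on the imaginary axis (Theorem~\ref{thm:haus}).
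\item For $n\geq3$, a connected open set has finite-dimensional cohomology if and only if $\pm A$ is expanding and the set meets the binding and each closed page in a contractible set (Theorem~\ref{thm:finite}). For $A=\mathrm{Id}$, this is the exact range of validity of the theorem of \cite{BL}.
\item For expanding $A$, we give a formula valid on every open set (Theorem~\ref{thm:open}).
\end{itemize}

Two things are left undone. When the cohomology is not Hausdorff, we find the dimension of the closure of zero but give no normal form for its elements. When neither $A$ nor $-A$ is expanding, we do not compute the cohomology of general open sets.

We use the splitting into flat and formal cohomology, as in \cite{GW,HZ,MZ}. Solving flat equations by integration along a hyperbolic flow is the method of Sternberg and Chen \cite{Chen}. The obstruction caused by large Jordan blocks is a failure of the convexity condition of \cite{DH}. For the regular part of the four-dimensional filiform algebra, a related phenomenon was found by Gammella \cite{Gam}. To handle these blocks we prove an analogue for linear unipotent flows of the theorems of Schwarz \cite{Sch} and Luna \cite{Luna2} on smooth invariants (Theorem~\ref{thm:cov}). Which orbits of such flows are separated by polynomial invariants was studied in \cite{DKo,DKr}.

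The results are stated in \S\ref{sec:results} and proved in \S\ref{sec:proofs}. Two appendices contain the analysis of linear flows on which the proofs rest.

\bigskip
\noindent{\bf Notation.}
We put $m=n-1$, $K=\ker A$ and $q=\operatorname{rank}A$. Let $A=S+N$ be the decomposition into semisimple and nilpotent parts. Accordingly, $X=X_S+X_N$, and the Lie derivative along $X$ is $L=L_S+L_N$. We write $V=V_+\oplus V_c\oplus V_-$ according to the sign of the real part of the eigenvalues. The word ``imaginary'' includes $0$.

Fix a complex Jordan basis, closed under conjugation, with coordinates $u_j$ and eigenvalues $\lambda_j$. For a monomial $u_I\partial_J$, where $I$ may have repetitions, $\lambda_I$ and $\lambda_J$ are the corresponding sums of eigenvalues. Thus $L_S(u_I\partial_J)=(\lambda_I-\lambda_J)u_I\partial_J$. The distinct nonzero imaginary eigenvalues are $\pm i\omega_1,\dots,\pm i\omega_\ell$.

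Write each Jordan chain as $e_0,\dots,e_l$, with $Ne_j=e_{j-1}$ and $Ne_0=0$. Using only the chains in $V_c$, we define two real subspaces:
\begin{itemize}
\item $B$ is spanned by the vectors $e_0$. It is the union of the bounded orbits.
\item $P_0$ is spanned by the vectors $e_j$ with $j\leq l/2$.
\end{itemize}
We set $P=(P_0+V_+)\cup(P_0+V_-)$, so that $K\subseteq B\subseteq P_0\subseteq P$.

Function spaces carry the $C^\infty$ topology. A function is \emph{flat} along a set if it vanishes there with all its derivatives. A \emph{cutoff} is a compactly supported smooth function equal to $1$ near $0$.

\section{Almost abelian Poisson cohomology}\label{sec:results}

Let $d_A$ be the Poisson differential of $\Lambda_A$, and $H_A^\bullet(U)$ its cohomology on an open set $U$. The quotient of $H^\bullet_A(U)$ by the closure of zero is denoted by $\overline H{}^\bullet_A(U)$. If $a$ and $b$ have no $\partial_t$-component, the computation of \cite[Lemma 2.1]{BL} gives
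\begin{equation}\label{eq:d}
d_A(\partial_t\wedge a+b)=\partial_t\wedge(X\wedge\partial_ta+Lb)-X\wedge\partial_tb .
\end{equation}

\subsection{The whole space}
Let
$$
Q^k=\X^k(V)/X\wedge\X^{k-1}(V),\qquad \I^k=\ker(L\colon Q^k\to Q^k).
$$
Let $Q_\flat\subseteq Q$ consist of the classes of fields that are flat along $B$, so that $\wh Q=Q/Q_\flat$ consists of Taylor series along $B$. We define
$$
R^k=\ker(L_S\colon\wh Q^k\to\wh Q^k),\qquad \ca C^k=R^k/L_NR^k .
$$
For instance, if $V_c=0$, then $R$ is the algebra of formal series in the resonant monomials $u_I\partial_J$, those with $\lambda_I=\lambda_J$, modulo $X$. We also put
$$
\ca U^k=\begin{cases}C^\infty(\R\times K)\otimes\wedge^{k-q}(V/AV)&\text{if }\tr A=0,\\ 0&\text{if }\tr A\neq0.\end{cases}
$$

There are two sources of elements of $\I^k$. The first is the subspace $\I^k_{pol}$ of classes with a polynomial representative. For the second, note that the orbits of $X$ in $V\setminus P$ form a Hausdorff manifold $\Sigma$, possibly empty (Lemma~\ref{lem:proper}). Let $\X^k_\flat(\Sigma)$ be the space of $k$-vector fields on $\Sigma$ that are projections of fields on $V$ flat along $P$. It contains the compactly supported fields, and lifting embeds it in $\I^k$ (see \S\ref{sub:t}).

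\begin{definition}
We consider the following conditions on $A$.
\begin{itemize}
\item[(Jor)] The Jordan blocks with imaginary eigenvalue have size at most two. Equivalently, $P_0=B$.
\item[(Dio$_k$)] Let $\gamma=\lambda_I-\lambda_J$, where $|J|=k$ and $J$ omits some index $j$ with $\lambda_j$ imaginary. For each such $\gamma$ there is $C$ such that, for all $\kappa\in\mathbb Z^\ell$,
$$
\gamma+i\kappa\cdot\omega=0\quad\text{or}\quad|\gamma+i\kappa\cdot\omega|\geq(2+|\kappa|)^{-C}.
$$
\end{itemize}
\end{definition}

Condition (Dio$_k$) is automatic if $\ell\leq1$. By Liouville's inequality, it also holds if the eigenvalues are algebraic.

\begin{theorem}\label{thm:main}
For every $A$ and $k$ there is an exact sequence of Fr\'echet spaces
\begin{equation}\label{eq:main}
0\to\ca C^{k-1}\oplus\ca U^{k-1}\xrightarrow{\ \partial_t\wedge\ }\overline H{}^k_A(\R^n)\to\I^k\oplus\ca U^k\to0 .
\end{equation}
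The space $\I^k$ is described as follows.
\begin{itemize}
\item[(a)] For every $A$, we have $\I^k=\overline{\I^k_{pol}}+\X^k_\flat(\Sigma)$. If $A$ is nilpotent, then $\I^k=\overline{\I^k_{pol}}$.
\item[(b)] If {\rm(Jor)} holds, Taylor expansion along $B$ gives an exact sequence
$$
0\to\X^k_\flat(\Sigma)\to\I^k\to\ker(L_N\colon R^k\to R^k)\to0 .
$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:haus}
The spaces $H^0_A(\R^n)$ and $H^n_A(\R^n)$ are Hausdorff. For $1\leq k\leq n-1$, the space $H^k_A(\R^n)$ is Hausdorff if and only if {\rm(Jor)} and {\rm(Dio$_{k-1}$)} hold. Otherwise it is the direct sum of $\overline H{}^k_A(\R^n)$ and an indiscrete space of dimension $2^{\aleph_0}$.
\end{theorem}

\begin{example}
If $A$ is semisimple, then, as vector spaces,
$$
\overline H{}^k_A(\R^n)\cong R^{k-1}\oplus R^k\oplus\X^k_\flat(\Sigma)\oplus\ca U^{k-1}\oplus\ca U^k .
$$
For a sum of two infinitesimal rotations ($n=5$), the cohomology is Hausdorff exactly when $\omega_1/\omega_2$ is not a Liouville number. \hfill$\diamond$
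\end{example}

\begin{example}
Let $V_c=0$ and $V_\pm\neq0$, with arbitrary Jordan blocks. The cohomology is Hausdorff. Write $v_\pm=r_\pm^{\pm A}\theta_\pm$, with $\theta_\pm$ in a sphere $\Sp_\pm\subseteq V_\pm$ transverse to the flow. Then $\Sigma=\Sp_+\times\Sp_-\times(0,\infty)$, with last coordinate $r_+r_-$, and $\X_\flat(\Sigma)$ consists of the fields that extend flatly to $r_+r_-=0$.

For $A=\operatorname{diag}(1,\tau)$ with $\tau<0$ irrational, we get
$$
H^1_A(\R^3)=\R[\partial_t]\oplus\R[E]\oplus\X^1_\flat(\Sigma),\qquad H^2_A(\R^3)=\R[\partial_t\wedge E].
$$
The last class accounts for the variation of $\tau$. Neither it nor $[E]$ appears in the list for this case in the arXiv version of \cite{HZ}. \hfill$\diamond$
\end{example}

\begin{example}
A single nilpotent block gives the standard filiform Lie algebra. For $n\geq4$, its cohomology is non-Hausdorff in all degrees $1,\dots,n-1$. By Theorem~\ref{thm:cov}, each smooth Casimir function is, on every ball, a smooth function of finitely many polynomial ones. \hfill$\diamond$
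\end{example}

\subsection{Open subsets}\label{sub:open}
Since $\Lambda_{-A}=-\Lambda_A$, the sign of $A$ plays no role. Suppose that $A$ is expanding. The polynomial multivector fields on $V$ that commute with $X_S$ form a finite-dimensional algebra $\mathbb W$. We have $R=\mathbb W/\langle X\rangle$, and $\I=\ker(L_N|_R)$ by Theorem~\ref{thm:main}(b).

Let $\Sp$ be the unit sphere of an inner product with $\langle Au,u\rangle>0$ for $u\neq0$. Consider the proper continuous surjection
$$
\Phi\colon\R\times[0,\infty)\times\Sp\to\R^n,\qquad\Phi(t,r,\theta)=(t,r^A\theta),
$$
where $0^A=0$. For an open set $U$, let $\wt U=\Phi^{-1}(U)$ and let $U_\theta\subseteq\R\times[0,\infty)$ be its fiber over $\theta\in\Sp$. This is the part of $U$ lying in a closed page. Its boundary is $Z=\{t:(t,0)\in U\}$. Contractible sets are understood to be nonempty.

\begin{theorem}\label{thm:finite}
Let $n\geq3$, let $A$ be arbitrary, and let $U\subseteq\R^n$ be open, connected and nonempty. The following are equivalent:
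\begin{itemize}
\item[(i)] $H^\bullet_A(U)$ is finite-dimensional;
\item[(ii)] $A$ or $-A$ is expanding, and $Z$ and all the sets $U_\theta$ are contractible.
\end{itemize}
In this case, restriction from $\R^n$ gives a ring isomorphism
$$
\I^\bullet\oplus(\partial_t\wedge\ca C^{\bullet-1})\cong H^\bullet_A(U),
$$
and $\dim H^k_A(U)$ is the dimension of the space of polynomial $k$-vector fields on $V$ that commute with $X$.
\end{theorem}

\begin{remark}[The book case]
For $A=\mathrm{Id}$, the ring is $(\mathbb W\oplus\partial_t\wedge\mathbb W)/\langle E\rangle$ and the dimension is $\binom{n-1}{k}\binom{n+k-2}{k}$, as in \cite[Theorems 2.3 and 2.8]{BL}. The domains considered there satisfy (ii), since each $U_\theta$ fibers in intervals over an interval. So does any open set that is star-shaped about a point of the binding, even if its fibers over $V$ are disconnected. \hfill$\diamond$
\end{remark}

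For a general $U$, the topology of the pages enters the answer. Let $\Omega^{i,j}$ be the space of $i$-forms along the fibers of $\wt U\to\Sp$, with values in $\wedge^jT\Sp$, that are flat along $r=0$. Let $F^{i,j}$ be its cohomology for the de Rham differential in $(t,r)$. This is the relative cohomology of the family of pairs $(U_\theta,Z)$.

Let $Z_\nu$, $\nu\in\pi_0$, be the components of $Z$. Choose $\chi_\nu\in C^\infty(U)$ equal to $1$ near $Z_\nu$, with disjoint and locally finite supports. Each $a\in\I^j$ projects along the orbits to some $\bar a\in\X^j(\Sp)$, and we define
$$
\partial^j\colon(\I^j)^{\pi_0}\to F^{1,j},\qquad(a_\nu)\mapsto\Big[\sum_\nu d\chi_\nu\otimes\bar a_\nu\Big].
$$

\begin{theorem}\label{thm:open}
Let $n\geq2$ and let $A$ be expanding. For every open set $U\subseteq\R^n$,
$$
H^k_A(U)\cong(\ca C^{k-1})^{\pi_0}\oplus\ker\partial^k\oplus F^{0,k}\oplus\coker\partial^{k-1}\oplus F^{2,k-2}.
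$$
\end{theorem}

\begin{example}
For $U=\R^n\setminus\{0\}$, the set $Z$ has two components. Lemma~\ref{lem:F}(a) gives $F^{1,j}=\X^j(\Sp)$ and $F^{0,j}=F^{2,j}=0$. Hence
$$
H^k_A(\R^n\setminus\{0\})\cong H^k_A(\R^n)\oplus\ca C^{k-1}\oplus\X^{k-1}(\Sp)/\I^{k-1}.
$$
\hfill$\diamond$
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

The argument has five steps, one in each subsection.
\begin{itemize}
\item[{\bf Step 1.}] We eliminate $t$, leaving the kernel and cokernel of $L$ on $Q$.
\item[{\bf Step 2.}] We analyze $L$ on Taylor series along $B$.
\item[{\bf Step 3.}] We compare the smooth and formal cokernels. This gives \eqref{eq:main} and Theorem~\ref{thm:haus}.
\item[{\bf Step 4.}] We describe the kernel, which completes Theorem~\ref{thm:main}.
\item[{\bf Step 5.}] We pass to open subsets.
\end{itemize}

\subsection{Elimination of $t$}\label{sub:t}
Choose a real basis $f_1,\dots,f_m$ of $V$ such that $X=\sum_{i\leq q}x_if_i$. The $x_i$ are independent linear functions with common kernel $K$. Put
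$$
\ca K^k=C^\infty(K)\otimes\big(f_1\wedge\dots\wedge f_q\wedge(\wedge^{k-q}V)\big).
$$

\begin{lemma}\label{lem:koszul}
Restriction to $K$ identifies the cohomology of $(\X^\bullet(V),X\wedge-)$ with $\ca K^\bullet$, on which $L$ acts as $-\tr A$. The analogous statements hold for coefficients depending smoothly on $t$, and for polynomial coefficients.
\end{lemma}

\begin{proof}
By Hadamard's lemma, $x_1,\dots,x_q$ is a regular sequence in $C^\infty(V)$ with quotient $C^\infty(K)$, and likewise in the other two rings. Our complex is its Koszul complex, tensored with the exterior algebra on $f_{q+1},\dots,f_m$. On $K$, the operator $L$ is minus the action of $A$ by derivations. On multiples of $f_1\wedge\dots\wedge f_q$, this action is multiplication by $\tr(A|_{AV})=\tr A$.
\end{proof}

In particular,
\begin{equation}\label{eq:zero}
a=0\text{ in }Q\quad\Longleftrightarrow\quad X\wedge a=0\ \text{ and }\ a|_K=0 .
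\end{equation}
So $Q$ is a Fr\'echet space, and $X\wedge-\colon Q^k\to\X^{k+1}(V)$ has closed range and kernel $\ca K^k$.

Let $\iota$ be contraction with $\langle X,\cdot\rangle/|X|^2$. It is a contracting homotopy for $X\wedge-$ on the fields flat along any closed set containing $K$. Hence $Q_\flat$ consists of the $a$ with $a|_K=0$ and $X\wedge a$ flat along $B$. It is therefore closed, and $\wh Q$ is a Fr\'echet space. Moreover, a field $a$ flat along $P$ projects to $\Sigma$ if and only if $X\wedge La=0$, and projects to zero if and only if $X\wedge a=0$. By \eqref{eq:zero}, $\X_\flat(\Sigma)$ is identified with the classes in $\I$ that have a representative flat along $P$.

\begin{proposition}\label{prop:red}
There is an exact sequence
$$
0\to(Q^{k-1}/LQ^{k-1})\oplus\ca U^{k-1}\xrightarrow{\ \partial_t\wedge\ }H^k_A(\R^n)\to\I^k\oplus\ca U^k\to0 .
$$
Both maps are continuous, and the first is a homeomorphism onto a closed subspace.
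\end{proposition}

\begin{proof}
Let $\ca D^k=C^\infty(\R,\X^k(V))$, with differential $\delta=X\wedge\partial_t$. On its cocycles, consider the continuous surjection
$$
b\mapsto\big([b|_{t=0}],\ \partial_tb|_{\R\times K}\big)\in Q^k\oplus C^\infty(\R,\ca K^k).
$$
It kills coboundaries. If it kills $b$, then $b|_{t=0}$ and $\partial_tb$ are multiples of $X$, by Lemma~\ref{lem:koszul}. Integrating, we get $b=X\wedge c=\delta\int_0^tc$. So $H^k(\ca D)\cong Q^k\oplus C^\infty(\R,\ca K^k)$, topologically by the open mapping theorem. On the second summand $L=-\tr A$, with kernel and cokernel $\ca U^k$.

By \eqref{eq:d}, the Poisson complex is, up to shift and signs, the cone of $L\colon\ca D\to\ca D$. This gives the exact sequence. The Poisson cocycles that map to zero in $H^k(\ca D)$ form a closed subspace. The map $(a,\eta)\mapsto\partial_t\wedge a+d_A\eta$, defined for $\delta a=0$, is onto this subspace, hence open. This proves the last claim.
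\end{proof}

\subsection{Taylor series along $B$}
Write $V=V'\oplus V''$, with $A$ invertible on $V'$ and nilpotent on $V''$, and let $m'=\dim V'$. Let $Q(V'')$ be the analogue of $Q$ for $X''=X|_{V''}$.

\begin{lemma}\label{lem:split}
There is a topological decomposition
$$
\X(V)=\ca Y\oplus(X\wedge\ca Y)\oplus\big(\wedge^{m'}V'\otimes\X(V'')\big)
$$
that induces an isomorphism $Q\cong\ca Y\oplus(\wedge^{m'}V'\otimes Q(V''))$. The three projections commute with $L_S$ and $L_N$, preserve polynomials, and preserve flatness along $B$.
\end{lemma}

\begin{proof}
In real coordinates $u'$ on $V'$, let $\dv_A=\sum_{i,j}(A|_{V'}^{-1})_{ij}\,\frac{\partial}{\partial u'_i}\,\iota_{du'_j}$. This operator has square zero and is invariant under the centralizer of $A$. On fields with $k'$ factors from $V'$, a direct computation gives
$$
\Delta:=\dv_A\circ(X\wedge-)+X\wedge\dv_A=m'-k'+\sum_iu'_i\frac{\partial}{\partial u'_i},
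$$
where the right side acts on coefficients. The kernel of $\Delta$ is $\wedge^{m'}V'\otimes\X(V'')$, and on it $X\wedge-$ equals $X''\wedge-$.

A complement $\X_\circ$ is given by the fields whose component with $k'=m'$ vanishes on $V''$. There $\Delta$ has the inverse $f\mapsto\int_0^1s^{m'-k'-1}f(su',u'')\,ds$, which preserves polynomials and flatness along $B$. Since $\Delta$ commutes with $\dv_A$ and with $X\wedge-$, we have $\X_\circ=\ca Y\oplus X\wedge\ca Y$ for $\ca Y=\dv_A\X_\circ$.
\end{proof}

Give the $j$-th coordinate of a Jordan chain the weight $j$ if the chain lies in $V_c$, and $j+1$ otherwise. Give the coordinate vector fields the opposite weights. The space of Taylor series of multivector fields along $B$ is then
$$
\wh\X=\prod_{w\geq w_0}C^\infty(B,W_w),
$$
with each $W_w$ finite-dimensional. The operators $L_S$ and $X_S\wedge-$ preserve the weight. The operators $L_N$ and $X_N\wedge-$ raise it by one, and they have constant coefficients as differential operators on $B$.

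The flow of $S$ on $V_c$ is the subgroup $s\mapsto s\omega$ of a linear action of the torus $\mathbb T^\ell$. We complexify, diagonalize $L_S$ on $W_w$ and expand in Fourier series. This writes each element of $C^\infty(B,W_w)$ as a sum of eigenvectors of $L_S$, rapidly decreasing in $\kappa$, with eigenvalues $\gamma+i\kappa\cdot\omega$. Here $\gamma=\lambda_I-\lambda_J$ takes finitely many values.

Let $\Pi_\zeta$ be the continuous projection that keeps the terms with eigenvalue $\zeta$, so that $\sum_\zeta\Pi_\zeta=\mathrm{Id}$. Any continuous operator that commutes with $L_S$ commutes with $\Pi_\zeta$. Hence these projections descend to $\wh Q$, and $R=\Pi_0\wh Q$.

\begin{proposition}\label{prop:formal}
\begin{itemize}
\item[(a)] The kernel of $L$ on $\wh Q^k$ is $\ker(L_N|_{R^k})$, and the Hausdorff quotient of $\wh Q^k/L\wh Q^k$ is $\ca C^k$.
\item[(b)] If {\rm(Dio$_k$)} holds, then $L\wh Q^k$ is closed. Otherwise it has codimension $2^{\aleph_0}$ in its closure.
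\end{itemize}
\end{proposition}

\begin{proof}
(a) On the image of $\Pi_\zeta$ with $\zeta\neq0$, the operator $L=\zeta+L_N$ is inverted by a geometric series. So $L$ is injective with dense range on $\ker\Pi_0$. It remains to show that $L_NR=R\cap L_N\wh Q$ is closed.

By the Ehrenpreis--Malgrange theorem \cite[\S7.6]{Hor}, a system with constant coefficients has closed range on the smooth functions on a vector space. Applying this in each weight, we find that $L_N$ has closed range on $\wh\X$, and hence on the invariant direct summand $\wh{\ca Y}$. For the same reason, $(a,c)\mapsto L_Na+X''\wedge c$ has closed range on the Taylor series along $K$ of fields on $V''$. By Lemma~\ref{lem:split}, $L_N\wh Q$ is closed.

(b) Assume (Dio$_k$). Let $\ca G\subseteq\wh\X^k$ consist of the series involving only those $\partial_J$ for which $J$ omits an imaginary index. Let $\ca G'$ consist of the series involving only the other $\partial_J$, with coefficients independent of all $u_j$ with $\lambda_j\in i\R\setminus\{0\}$.

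Each such $u_j$ is a linear combination of the components of $X$ along $V_c$. So if $J$ contains all imaginary indices, then $fu_j\partial_J\in\ca G+X\wedge\wh\X$ for every $f$. By Hadamard's lemma, $\ca G\oplus\ca G'$ maps onto $\wh Q^k$. Both summands are invariant under $L_S$, $L_N$ and the $\Pi_\zeta$. On their intersections with $\ker\Pi_0$ we can invert $L_S$ term by term: on $\ca G$ by (Dio$_k$), and on $\ca G'$ because only $\kappa=0$ occurs. Then $\sum_j(-L_N)^jL_S^{-j-1}$ inverts $L$ there. Hence $L\wh Q^k=L_NR^k\oplus\ker\Pi_0$, which is closed.

Now suppose that (Dio$_k$) fails for $\gamma=\lambda_I-\lambda_J$. Then $\ell\geq1$. For each $j$, let $z_j$ be a Jordan coordinate on $B$ with eigenvalue $i\omega_j$. The failure persists if $\gamma$ is changed by an element of $i\mathbb Z^\ell\cdot\omega$. So we may assume that $I$ contains no imaginary index and that $J$ omits the index of $z_1$.

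Choose $\kappa_\nu$ such that the numbers $\zeta_\nu=\gamma+i\kappa_\nu\cdot\omega$ are distinct and satisfy $0<|\zeta_\nu|\leq(2+|\kappa_\nu|)^{-\nu}$. With $0\neq\psi\in C_c^\infty((0,\infty)^\ell)$, put
$$
g_\nu=\psi(|z_1|,\dots,|z_\ell|)\prod_j(z_j/|z_j|)^{\kappa_{\nu,j}}\;u_I\partial_J .
$$
Then $L_Sg_\nu=\zeta_\nu g_\nu$. For any bounded sequence $(c_\nu)$, the series $g=\sum c_\nu\zeta_\nu g_\nu$ converges, and its class lies in the closure of $L\wh Q^k$.

Suppose that $g=La$ in $\wh Q^k$, and let $b=X\wedge a$. Then
$$
\Pi_{\zeta_\nu}b=c_\nu\zeta_\nu(\zeta_\nu+L_N)^{-1}(X\wedge g_\nu).
$$
The component of this in the weight of $u_I\partial_J$ is $c_\nu X_S\wedge g_\nu$. Its coefficient of $u_I\partial_{z_1}\wedge\partial_J$ has modulus $|c_\nu\omega_1z_1\psi|$. Since $\Pi_{\zeta_\nu}b\to0$, we get $c_\nu\to0$. Bounded sequences modulo null sequences form a space of dimension $2^{\aleph_0}$, and $\wh Q^k$ has at most this dimension.
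\end{proof}

\subsection{The cokernel}
We first observe that, for every $A$,
\begin{equation}\label{eq:dense}
Q_\flat\subseteq\overline{LQ}.
\end{equation}
Indeed, a continuous functional on $\X(V)$ that kills the image of $L$ is an invariant distribution with compact support. Its support is a union of bounded orbits, so it lies in $B$. The functional therefore kills the fields flat along $B$, and \eqref{eq:dense} follows from the Hahn--Banach theorem.

Thus $Q/LQ$ and $\wh Q/L\wh Q$ have the same Hausdorff quotient. Propositions~\ref{prop:red} and \ref{prop:formal}(a) now give the sequence \eqref{eq:main}.

\begin{lemma}\label{lem:flat}
Assume {\rm(Jor)}, and let $M$ be an endomorphism of a finite-dimensional space $W$. Then $X-M$ is surjective on the smooth functions $V\to W$ that are flat along $B$. In particular, $LQ_\flat=Q_\flat$.
\end{lemma}

This is proved in Appendix~\ref{app:flat}.

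\begin{proof}[Proof of Theorem~\ref{thm:haus}]
By Proposition~\ref{prop:red}, the closure of zero in $H^{k+1}_A(\R^n)$ is $\overline{LQ^k}/LQ^k$. Any algebraic complement of it is a copy of the Hausdorff quotient. The closure of zero is trivial for $k=-1$, and also for $k=m$, since $L$ is a scalar on $Q^m=\ca K^m$.

Let $0\leq k<m$. If (Jor) holds, then $Q/LQ\cong\wh Q/L\wh Q$ by Lemma~\ref{lem:flat}, and Proposition~\ref{prop:formal}(b) applies.

If (Jor) fails, choose $v\in V_c$ with $N^3v=0\neq N^2v$. For $T\geq1$, let $u_T=Nv-\frac2Tv$. Then
$$
e^{sN}u_T=\Big(s-\frac{s^2}T\Big)N^2v+\Big(1-\frac{2s}T\Big)Nv-\frac2Tv .
$$
Since $e^{sS}$ is bounded on $V_c$, the segments $\{e^{sA}u_T:0\leq s\leq T\}$ have bounded endpoints. Their midpoints lie outside $B$ and tend to infinity. For $h\in\X^k(V)$, let
$$
\ca J_T(h)=\int_0^Te^{-sA}(X\wedge h)(e^{sA}u_T)\,ds .
$$
If $h=La$ in $Q$, the integrand is the derivative of $e^{-sA}(X\wedge a)(e^{sA}u_T)$. So in that case $\ca J_T(h)=O(e^{CT})$ for some $C$.

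We choose inductively $T_\nu\to\infty$ and fields $h_\nu$. The support of $h_\nu$ is a small neighborhood of the $\nu$-th midpoint, disjoint from $B$ and from the earlier segments. Since $X\neq0$ there and $k<m$, we can arrange that
$$
|\ca J_{T_\nu}(h_\nu)|\geq e^{T_\nu^2}+\nu\sum_{\nu'<\nu}|\ca J_{T_\nu}(h_{\nu'})| .
$$
For a bounded sequence $(c_\nu)$, the locally finite sum $\sum c_\nu h_\nu$ lies in $\overline{LQ^k}$, by \eqref{eq:dense}. It lies in $LQ^k$ only if $c_\nu\to0$. As before, the codimension is $2^{\aleph_0}$.
\end{proof}

\subsection{The kernel}
We finish the proof of Theorem~\ref{thm:main}, using Appendix~\ref{app:cov}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemma~\ref{lem:flat}, Proposition~\ref{prop:formal}(a) and the snake lemma show that $\I^k\to\ker(L_N|_{R^k})$ is onto, with kernel $\I^k\cap Q_\flat$. If $a$ is in this kernel, then $X\wedge a$ is invariant and flat along $B=P_0$. By Lemma~\ref{lem:prop}, it is flat along $P$. So $a$ is represented by $\iota(X\wedge a)$, and it lies in $\X^k_\flat(\Sigma)$. The opposite inclusion is clear.
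\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\ca M=\{b\in\X^{k+1}(V):Lb=0,\ X\wedge b=0\}$. Proposition~\ref{prop:M} is the statement we want, with $\ca M$ in place of $\I^k$. We transfer it along $X\wedge-\colon\I^k\to\ca M$.

Write $V=V^0\oplus V^1$, where $V^0$ is the sum of the zero Jordan blocks of size one. Grade coefficients by their degree in $V^1$, and let $\tau_D$ be the Taylor polynomial of order $D$ along $V^0$. The operator $L$ preserves this degree, and $X\wedge-$ raises it by one. Homogeneous polynomial first integrals of positive degree vanish on $K$, by Lemma~\ref{lem:proper}(b). By the finite generation in Proposition~\ref{prop:M}, we can fix $D$ so that every polynomial $b\in\ca M$ with $\tau_{D+1}b=0$ vanishes on $K$ together with its first derivatives.

Let $a\in\I^k$. Then $\tau_Da$ is a smooth function on $V^0$ with values in a finite-dimensional subspace of $\I^k_{pol}$, so it lies in $\overline{\I^k_{pol}}$. We may thus assume that $\tau_Da=0$. By Proposition~\ref{prop:M},
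$$
X\wedge a=\lim b_\nu+b_\flat,
$$
with $b_\nu\in\ca M$ polynomial and $b_\flat\in\ca M$ flat along $P$. If $A$ is nilpotent, we take $b_\flat=0$. Put $a_\flat=\iota b_\flat\in\X^k_\flat(\Sigma)$.

Replacing $b_\nu$ by $b_\nu-\tau_{D+1}b_\nu$ does not change the limit. After this replacement, $b_\nu$ has no terms of degree $0$ or $1$ in $x_1,\dots,x_q$. By Lemma~\ref{lem:koszul}, $b_\nu=X\wedge a_\nu$ with $a_\nu$ polynomial. Dropping its terms of degree $0$, we may assume that $a_\nu|_K=0$. Then \eqref{eq:zero} shows that $La_\nu=0$ in $Q$, so $a_\nu\in\I^k_{pol}$.

Since $X\wedge-$ is open onto its range, there are $z_\nu\in\ca K^k$ with $a_\nu+z_\nu\to a-a_\flat$. Restricting to $K$, we see that $z_\nu$ converges to some $z\in\ca K^k$, and then $Lz=0$. The space $\ca K^k\cap\ker L$ is either $0$ or $\ca K^k$, and polynomials are dense in it. Hence $a-a_\flat\in\overline{\I^k_{pol}}$.
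\end{proof}

\subsection{Arbitrary domains}
Let $A$ be expanding. By \eqref{eq:d}, for any $t_0$ the map $\partial_t\wedge a+b\mapsto\partial_t\wedge a|_{t_0}+b|_{t_0}$ induces a morphism of differential graded algebras
\begin{equation}\label{eq:ev}
(\X(\R^n),d_A)\to(\wh Q\oplus\partial_t\wedge\wh Q,\ \partial_t\wedge L).
\end{equation}
It is a quasi-isomorphism, by Proposition~\ref{prop:red} and Lemma~\ref{lem:flat}. By Proposition~\ref{prop:formal}, we obtain a ring isomorphism $H^\bullet_A(\R^n)\cong\I^\bullet\oplus\partial_t\wedge\ca C^{\bullet-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Borel's lemma gives an exact sequence of complexes
\begin{equation}\label{eq:borel}
0\to\X_\flat(U)\to\X(U)\to\prod_{\nu\in\pi_0}\wh\X(Z_\nu)\to0 .
\end{equation}
The first term consists of the fields flat along the binding, and $\wh\X(Z_\nu)$ has coefficients in $C^\infty(Z_\nu)[[u]]$. The linear coordinates of $V$ form a regular sequence in this ring, so the algebraic part of the proof of Proposition~\ref{prop:red} applies to $\wh\X(Z_\nu)$. Thus, for $t_0\in Z_\nu$, the map \eqref{eq:ev} factors through a quasi-isomorphism defined on $\wh\X(Z_\nu)$. It follows that Taylor expansion identifies $H^\bullet_A(\R^n)$ with the cohomology of $\wh\X(Z_\nu)$.

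For $r>0$, the map $\Phi$ is a diffeomorphism and $\Lambda_A=\partial_t\wedge r\partial_r$. This is a symplectic half-plane times $\Sp$ with the zero structure. So the anchor map identifies the Poisson complex with the fiberwise de Rham complex with values in $\wedge T\Sp$. Near the binding, $r$ and $|u|$ are bounded by positive powers of each other. Each derivative of the identification and of its inverse is bounded by a power of $1/r$. Hence $\X^k_\flat(U)\cong\bigoplus_{i+j=k}\Omega^{i,j}$ as complexes.

It remains to find the connecting map of \eqref{eq:borel}. Let $\mu_\nu$ be cocycles on $\R^n$, with components $a_\nu\in\I^k$. The connecting map sends $(\mu_\nu)$ to the class of $\sum d_A\chi_\nu\wedge\mu_\nu$. On the complement of the binding, the Poincar\'e lemma with parameters gives $\mu_\nu=\bar a_\nu+d_A\eta_\nu$. The field $\sum d_A\chi_\nu\wedge\eta_\nu$ vanishes near $Z$, so its differential is exact in $\X_\flat(U)$. Therefore the connecting map is $\partial^k$ on $(\I^k)^{\pi_0}$ and zero on $(\ca C^{k-1})^{\pi_0}$. The long exact sequence gives the result.
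\end{proof}

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(a)] If every $U_\theta$ is contractible, then $F^{2,j}=0$, and $F^{0,j}$ and $F^{1,j}$ are the kernel and cokernel of the diagonal map $\X^j(\Sp)\to\X^j(\Sp)^{\pi_0}$.
\item[(b)] If $n\geq3$ and $F^{\bullet,0}$ is finite-dimensional, then $H^\bullet(U_\theta,Z;\R)=0$ for all $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Attach the collar $Z\times(-\infty,0]\times\Sp$ to $\wt U$, obtaining an open set $\wt U^+\subseteq\R^2\times\Sp$. Restriction of fiberwise forms from $\wt U^+$ to the collar is onto, with kernel $\Omega^{\bullet,j}$. In the same way, the complex $\Omega_\flat(U_\theta)$ of forms on $U_\theta$ that are flat along $Z$ computes $H^\bullet(U_\theta,Z;\R)$.

(a) For a surjective submersion with contractible fibers, the fiberwise de Rham cohomology consists of the functions on the base, in degree zero (\cite{DaH}; see \cite[Theorem 2]{Gam}). This extends to coefficients in a vector bundle on the base, which is a summand of a trivial one. Apply it to $\wt U^+\to\Sp$, apply the Poincar\'e lemma to each component of the collar, and take the long exact sequence.

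(b) Let $y_1,\dots,y_{m-1}$ be independent linear functions vanishing at $\theta$. Their common zeros on $\Sp$ are $\pm\theta$. For $l\geq1$, multiplication by $y_1,\dots,y_{m-2},y_{m-1}^l$ commutes with the differential of $\Omega^{\bullet,0}$. By Taylor's formula and a partition of unity, each of these maps is injective modulo the preceding ones. The final quotient consists of the jets of order $l-1$ in $y_{m-1}$ at $\pm\theta$, so it is the complex
$$
\big(\Omega_\flat(U_\theta)\oplus\Omega_\flat(U_{-\theta})\big)\otimes\R^l .
$$
Each quotient at most doubles the total dimension of the cohomology. Thus
$$
l\cdot\dim H^\bullet(U_\theta,Z;\R)\leq2^{m-1}\dim F^{\bullet,0}
$$
for every $l$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume (ii). By Lemma~\ref{lem:F}(a), $\X_\flat(U)$ is acyclic. By \eqref{eq:borel}, the restriction $H^\bullet_A(\R^n)\to H^\bullet_A(U)$ is then an isomorphism. This gives (i) and the ring structure. Since $\tr A\neq0$, the constant $m$-vectors are not resonant, so Lemma~\ref{lem:split} gives $\mathbb W^k\cong R^k\oplus R^{k-1}$, compatibly with $L_N$. As $\dim\ca C^{k-1}=\dim\I^{k-1}$, we get $\dim H^k_A(U)=\dim\ker(L_N|_{\mathbb W^k})$, which is the stated number.

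Assume (i). If $V_c\neq0$, there is a nonzero complex linear function $z$ with $Xz\in i\R z$. The powers of $|z|^2$ are then independent Casimir functions on $U$, a contradiction. So $V_c=0$. If both $V_\pm\neq0$, then $P$ is nowhere dense, and $U$ has a nonempty open image in $\Sigma$, which has dimension $n-2\geq1$. Then $C_c^\infty(\Sigma)$ provides infinitely many independent Casimir functions, again a contradiction. So we may assume that $A$ is expanding.

Since $\ca C^0=\R$, Theorem~\ref{thm:open} shows that $\pi_0$ is finite, and then that $F^{\bullet,0}$ is finite-dimensional. By Lemma~\ref{lem:F}(b), $H^\bullet(U_\theta;\R)\cong H^\bullet(Z;\R)$. So each component of $U_\theta$ contains exactly one $Z_\nu$. Each component is also a noncompact connected surface with $H^1=0$, hence contractible.

Assign to a point of $\wt U$ the index $\nu$ determined by its component in $U_\theta$. This function is locally constant, because a compact path in $U_\theta$ also lies in the nearby fibers. It descends through the quotient map $\Phi$ to the connected set $U$. Hence $\pi_0$ is a point, and (ii) holds.
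\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}

In this appendix $L=X-M$. Choose an $S$-invariant complement $Y$ of $B$ in $V_c$, and write $u=(y,x,v_+,v_-)\in B\oplus Y\oplus V_+\oplus V_-$. By (Jor), $N$ maps $Y$ injectively into $B$, and the flow on $V_c$ is
$$
(y,x)\mapsto e^{sS}(y+sNx,x).
$$
Choose Euclidean norms such that $e^{sS}$ is orthogonal on $V_c$ and $|e^{\pm sA}v_\pm|$ increases with $s$. Then $|x|$ is a first integral. We solve $Lf=h$ using the integrals
$$
\Theta_\pm h(u)=-\int_0^{\pm\infty}e^{-sM}h(e^{sA}u)\,ds ,
$$
which satisfy $L\Theta_\pm h=h$ in each of the situations below.

\medskip\noindent{\bf Step 1.} \emph{Let $h$ be flat along $V_c$, and suppose that $Y=0$ or that $h$ has compact support. Then there is a solution flat along $V_c$. If $h$ is also flat along $\{x=0\}$, so is this solution.}

A homogeneous partition of unity in $(v_+,v_-)$ gives $h=h_++h_-$, where $h_\pm$ has the same flatness properties and is supported in $\{|v_\pm|\leq2|v_\mp|\}$. Let $u$ range over a compact set, and let $s\geq0$. If $e^{sA}u\in\operatorname{supp}h_+$, this point lies in a fixed compact set, within distance $Ce^{-cs}|v_-|$ of $V_c$, where $c>0$. By flatness, each derivative of the integrand of $\Theta_+h_+$ is $O(e^{-s}|v_-|)$. The integral $\Theta_-h_-$ is symmetric. We take $f=\Theta_+h_++\Theta_-h_-$. The last claim holds because $\{x=0\}$ is invariant.

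This proves the lemma if $Y=0$. From now on, $Y\neq0$.

\medskip\noindent{\bf Step 2.} \emph{We may assume that $h$ is flat along $\{x=0\}$.}

Expand in powers of $x$ and write $L=L_0+(Nx)\cdot\partial_y$. The second term raises the degree. In each degree, $L_0$ is an operator of our type on $B\oplus V_+\oplus V_-$, for which the lemma is already proved. So we can solve recursively, with coefficients flat along $B$, and then apply Borel's lemma.

\medskip\noindent{\bf Step 3.} \emph{For each $\nu$ there is $f_\nu$, flat along $\{x=0\}$, with $Lf_\nu=h$ on the ball of radius $\nu$.}

For this step we may take $h$ with compact support. Expand in powers of $v=(v_+,v_-)$. In degree $j$ we get an equation $(X-M_j)g_j=h_j$ on $V_c$, where $h_j$ has compact support and is flat along $B$. Split its target into two $M_j$-invariant subspaces, on which $e^{-sM_j}$ is polynomially bounded for $s\geq0$ and for $s\leq0$, respectively. Use $\Theta_+$ on the first and $\Theta_-$ on the second.

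On a compact set, the integrand vanishes for $|s|\geq C/|x|$. The flow has polynomial growth and preserves $|x|$, so each derivative of the integrand is $O(|x|^l)$ for all $l$. Thus $g_j$ is smooth and flat along $B$.

For a cutoff $\chi$ and small enough $\eps_j$, Borel's series $g=\sum\chi(|v|/\eps_j)g_j$ converges and is flat along $\{x=0\}$. The difference $h-Lg$ is flat along both $V_c$ and $\{x=0\}$. Cut it off outside the ball and apply Step 1.

\medskip\noindent{\bf Step 4.} \emph{We may assume that $h$ vanishes near $\{x=0\}$.}

If $g$ is flat along $\{x=0\}$, then $\chi(|x|/\eps)g\to0$ as $\eps\to0$. So we can choose $\eps_\nu$ for which
$$
f=f_1+\sum_{\nu\geq1}\chi(|x|/\eps_\nu)(f_{\nu+1}-f_\nu)
$$
converges. The cutoffs are first integrals, and $L(f_{\nu+1}-f_\nu)$ vanishes on the ball of radius $\nu$. Hence the series for $Lf$ is locally finite, and it telescopes to $h$ near $\{x=0\}$.

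\medskip\noindent{\bf Step 5.} \emph{Conclusion.}

Let $\|u\|=\max(|(y,x)|,|v_+|,|v_-|)$. Along an orbit, each of the three terms is convex or monotone, so the sublevel sets of $s\mapsto\|e^{sA}u\|$ are intervals. Therefore the sets
$$
O_\pm=\{u:\ x\neq0,\ \ \|e^{\pm sA}u\|>\|u\|/2\ \text{ for all }s\geq0\}
$$
cover $\{x\neq0\}$. They are open, since on $\{x\neq0\}$ we have $\|e^{sA}u\|\to\infty$ locally uniformly as $|s|\to\infty$.

Write $h=h_++h_-$ with $\operatorname{supp}h_\pm\subseteq O_\pm$. If $s\leq0$ and $e^{sA}u\in\operatorname{supp}h_+$, then $\|e^{sA}u\|<2\|u\|$. So for $u$ in a compact set, $\Theta_-h_+(u)$ involves only a compact part of $\operatorname{supp}h_+$. On that part $|x|$ is bounded below, so the relevant $s$ are bounded. Thus $\Theta_-h_+$ is smooth and vanishes near $\{x=0\}$. The same holds for $\Theta_+h_-$, and their sum is the required solution. \qed

\section{Smooth invariants of linear flows}\label{app:cov}

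Let $G=SL_2(\R)$ and $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In a finite-dimensional $G$-module $\mathsf E$, we write $e^{sN}$ for the action of $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and $v=\sum v_j$ for the decomposition into weights of the diagonal torus. The Jordan chains make $V$ into such a module, with the action commuting with $S$. In this notation, $P_0=(V_c)_{\geq0}$.

Define linear maps, depending polynomially on $\eps\in\R$, by
$$
\alpha_\eps v=\begin{pmatrix}1&0\\-\eps&1\end{pmatrix}\sum_j\eps^{\max(-j,0)}v_j,\qquad
\beta_\eps v=\begin{pmatrix}1&0\\ \eps&1\end{pmatrix}\sigma\sum_j\eps^{\max(j,0)}v_j .
$$
Thus $\alpha_0v=v_{\geq0}$ and $\beta_0v=\sigma v_{\leq0}$. The identity
$\left(\begin{smallmatrix}1&1/\eps\\0&1\end{smallmatrix}\right)=\left(\begin{smallmatrix}1&0\\ \eps&1\end{smallmatrix}\right)\sigma\left(\begin{smallmatrix}\eps&0\\0&1/\eps\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\ \eps&1\end{smallmatrix}\right)$
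gives
\begin{equation}\label{eq:return}
e^{N/\eps}\alpha_\eps=\beta_\eps\qquad(\eps\neq0).
\end{equation}
Near $\eps=0$, the inverse $\alpha_\eps^{-1}$ is bounded by a power of $1/|\eps|$. So for a smooth function $g$, the chain rule shows:
\begin{equation}\label{eq:flat}
\text{if $(\eps,v')\mapsto g(\alpha_\eps v')$ is flat at $(0,v)$, then $g$ is flat at $\alpha_0v$.}
\end{equation}

\begin{lemma}\label{lem:proper}
\begin{itemize}
\item[(a)] The flow on $V\setminus P$ is free and proper, and the saturation of a compact subset of $V\setminus P$ is closed in $V$.
\item[(b)] Let $V^0$ be the sum of the zero Jordan blocks of size one, and $V^1$ the sum of the other blocks. A polynomial first integral $p$ satisfies $p(v+v')=p(v)$ for $v\in V^0$ and $v'\in K\cap V^1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $u_\nu\to u$, that $s_\nu\to+\infty$, and that $e^{s_\nu A}u_\nu$ is bounded. The $V_+$-component of $u$ then vanishes. Write the $V_c$-component of $u_\nu$ as $\alpha_{1/s_\nu}v_\nu$. By \eqref{eq:return}, $\beta_{1/s_\nu}v_\nu$ is bounded. Since $(\alpha_0,\beta_0)$ is injective, $v_\nu$ is bounded. Hence $u\in P_0+V_-$. The case $s_\nu\to-\infty$ is symmetric, and all three claims follow.

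(b) The polynomial $p$ is killed by $X_S$ and $X_N$ separately, so $p\circ\alpha_0=p\circ\beta_0$ by \eqref{eq:return}. Now $v$ is fixed by $G$, and $v'$ has only positive weights.
\end{proof}

\begin{lemma}\label{lem:prop}
If $f\colon V\to W$ satisfies $(X-M)f=0$ and is flat along $P_0$, then it is flat along $P$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $P_0+V_-$. The Taylor coefficients of $f$ in the $V_+$-direction satisfy the same hypotheses on $V_c\oplus V_-$, with other matrices $M$. So we may assume that $V_+=0$.

The Taylor polynomial of $f$ of order $l$ in $v_-$ is a solution, and it is flat along $P_0+V_-$. Subtracting it, we may assume that $f=O(|v_-|^l)$ locally uniformly. If $l$ is large, then for $v\in V_c$ and $\eps\downarrow0$,
$$
f(\alpha_\eps v,v_-)=e^{-M/\eps}f(e^{S/\eps}\beta_\eps v,\ e^{A/\eps}v_-)=O(e^{-1/\eps}).
$$
So the left side is flat along $\eps=0$, and we apply \eqref{eq:flat} for each $v_-$.
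\end{proof}

A map $f\colon\mathsf E\to W$ between $G$-modules is a \emph{covariant} if $f(e^{sN}v)=e^{sN}f(v)$. Scalar covariants are \emph{invariants}. With $w_0=(1,0)$, the formula
$$
\wt f(gv,gw_0)=gf(v)
$$
defines a $G$-equivariant map on $\mathsf E\times(\R^2\setminus\{0\})$. By the classical transfer principle \cite{Gro}, $f\mapsto\wt f$ identifies polynomial covariants with equivariant polynomial maps on $\mathsf E\oplus\R^2$. In particular, the polynomial invariants form a finitely generated algebra, and the polynomial covariants form a finitely generated module over it.

\begin{theorem}\label{thm:cov}
Let $\Gamma\colon\mathsf E\to\operatorname{Hom}(W,W')$ be a polynomial covariant. Let $p=(p_1,\dots,p_a)$ generate the polynomial invariants, and let $b_1,\dots,b_c$ generate the module of polynomial covariants $b\colon\mathsf E\to W$ with $\Gamma b=0$. Then, on any given ball, every smooth covariant $f$ with $\Gamma f=0$ has the form
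$$
f=\sum_i\phi_i(p)\,b_i,\qquad\phi_i\in C^\infty(\R^a).
$$
In particular, $f$ is a limit of polynomial covariants killed by $\Gamma$.
\end{theorem}

\begin{proof}
We use two published results.

The first is the algebraic case of the theorem of Bierstone and Milman \cite{BM}. Let $p$ and the $b_i$ be polynomial maps on a sphere, and let $f$ be smooth. Suppose that for each fiber of $p$ there are smooth $\phi_i$ such that $f-\sum\phi_i(p)b_i$ is flat along that fiber. Then $f=\sum\phi_i(p)b_i$ for some smooth $\phi_i$. We apply this to a sphere in $\mathsf E\oplus\R$ that projects onto the given ball. So it suffices to check the hypothesis for each fiber of $p$ in $\mathsf E$.

The second is Luna's slice theorem \cite{Luna1}. Let $y\in\mathsf E\oplus\R^2$ have a closed $G_\C$-orbit, with stabilizer $H$. The theorem identifies the completion at $\wt p(y)$ of the module of equivariant polynomial maps with the $H$-equivariant formal series on a slice at $y$. A formal series at $y$ that is equivariant for $\mathfrak{sl}_2$ is determined by its restriction to the slice, and completion is exact. Taking real parts and using Borel's lemma, we obtain:
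\begin{itemize}
\item[($*$)] A real formal series at $y$ that is equivariant for $\mathfrak{sl}_2$ and $H$, and is killed by $\wt\Gamma$, is the Taylor series of some $\sum\phi_i(\wt p)\wt b_i$.
\end{itemize}
We also recall that each fiber of $\wt p$ in $\mathsf E_\C\oplus\C^2$ contains a unique closed orbit, which lies in the closure of every orbit of that fiber. Now consider the fiber of $p$ through $v$.

\smallskip\noindent{\bf The case $v\notin\mathsf E_{\geq0}$.}
A nontrivial algebraic one-parameter subgroup of $G_\C$ that has a limit on $w_0$ is conjugate, by some $e^{zN}$, to a positive power of the diagonal one. It therefore has no limit on $v$. By the Hilbert--Mumford criterion, the orbit of $y=(v,w_0)$ is closed. Its stabilizer is trivial because $Nv\neq0$, so this orbit is a whole fiber of $\wt p$.

Since $e^{zN}v$ is real only for real $z$, the fiber of $p$ is $\{e^{sN}v:s\in\R\}$. Apply ($*$) to the Taylor series of $\wt f$ at $y$. The resulting covariant $f-\sum\phi_i(p)b_i$ is flat at $v$, hence along the fiber.

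\smallskip\noindent{\bf The case $v\in\mathsf E_{\geq0}$.}
The diagonal torus contracts $(v,w_0)$ to $y=(v_0,0)$. This point is fixed by a maximal torus, so its orbit is closed. Its stabilizer $H$ is the torus, its normalizer, or $G_\C$. Two torus-fixed points in the same orbit are conjugate under the normalizer. Together with the first case, this shows that the fiber of $p$ is
$$
\{v_0,\sigma v_0\}+\mathsf E_{>0}.
$$

Although $\wt f$ is not defined at $y$, we claim that it determines a formal series there. Expand $\wt f(v_0+\xi,w)$ in powers of $\xi$, using weight bases of $\mathsf E$ and $W$. Each coefficient is a smooth function $F$ on $\R^2\setminus\{0\}$ that satisfies, for some integer $j$,
$$
F(sw_1,w_2/s)=s^jF(w_1,w_2)\qquad(s\in\R\setminus\{0\}).
$$
By continuity,
\begin{equation}\label{eq:F}
F(w)=w_1^jF(1,w_1w_2)\ \text{ if }j\geq0,\qquad F(w)=w_2^{-j}F(w_1w_2,1)\ \text{ if }j<0 .
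\end{equation}
So $F$ extends smoothly to $\R^2$. Expanding these extensions at $w=0$, we obtain a formal series $\wh f_{v_0}$ at $y$.

The identities satisfied by the coefficients extend to $w=0$ by continuity. Hence $\wh f_{v_0}$ is $\mathfrak{sl}_2$-equivariant and is killed by $\wt\Gamma$, and $\sigma$ carries it to $\wh f_{\sigma v_0}$. The group $H$ is generated by its identity component and possibly $\sigma$, so ($*$) applies.

After subtracting $\sum\phi_i(p)b_i$ from $f$, we have $\wh f_{v_0}=0$ and $\wh f_{\sigma v_0}=0$. By \eqref{eq:F}, the value $F(w_0)$ is either zero or a Taylor coefficient of $F$ at $0$. So all these values vanish, and $f$ is flat at $v_0$ and at $\sigma v_0$.

Finally, let $v'$ be any point of the fiber. Then $\alpha_0v'=v'$ and $\beta_0v'\in\{v_0,\sigma v_0\}$. By \eqref{eq:return}, we have $f\circ\alpha_\eps=e^{-N/\eps}f\circ\beta_\eps$. Here $f\circ\beta_\eps$ is flat at $(0,v')$, and $e^{-N/\eps}$ is polynomial in $1/\eps$. So $f\circ\alpha_\eps$ is flat at $(0,v')$, and $f$ is flat at $v'$ by \eqref{eq:flat}.

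\smallskip
The last assertion of the theorem follows by approximating the $\phi_i$ by polynomials.
\end{proof}

We return to an arbitrary $A$.

\begin{proposition}\label{prop:M}
Let $\ca M=\{b\in\X^{k+1}(V):Lb=0,\ X\wedge b=0\}$. The polynomial first integrals of $X$ form a finitely generated algebra, and the polynomial elements of $\ca M$ form a finitely generated module $\ca M_{pol}$ over it. Every $b\in\ca M$ is the sum of an element of $\overline{\ca M_{pol}}$ and an element flat along $P$. If $A$ is nilpotent, then $\ca M=\overline{\ca M_{pol}}$.
\end{proposition}

\begin{proof}
A polynomial field killed by $L$ is killed by $L_S$ and $L_N$. By the transfer principle, finite generation is therefore Hilbert's theorem for the product of $G_\C$ with the Zariski closure of $\{e^{sS}\}$, which is reductive. The nilpotent case is Theorem~\ref{thm:cov} with $\Gamma=X\wedge-$.

In general, write the Taylor series of $b$ along $V_c$ as $\sum_{j\geq-m}b_j$, where $b_j$ has eigenvalue $j$ for the Lie derivative along the Euler field of $V_+\oplus V_-$. That field commutes with $X$, so $b_j\in\ca M$. We view $b_j$ as a function on $V_c$ with values in a finite-dimensional $G$-module. Fourier series define projections $\Pi_\zeta$ on such functions, exactly as on $B$.

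\smallskip\noindent\emph{The nonresonant terms are flat along $P_0$.}
For $\zeta\neq0$, the function $g=\Pi_\zeta b_j$ satisfies $(L_N+\zeta)g=0$. By \eqref{eq:return},
$$
e^{-\zeta/\eps}g(\alpha_\eps v)=e^{-N/\eps}g(\beta_\eps v)\qquad(\eps\neq0).
$$
After multiplication by a power of $\eps$, the right side is smooth at $\eps=0$. If a component of $g(\alpha_\eps v)$ had finite order at $\eps=0$, then some $\eps^le^{-\zeta/\eps}$ would extend smoothly across $0$, which is false. So $g(\alpha_\eps v)$ is flat along $\eps=0$, and $g$ is flat along $P_0$ by \eqref{eq:flat}. Summing over $\zeta$, we find that $b_j-\Pi_0b_j$ is flat along $P_0$.

\smallskip\noindent\emph{The resonant terms can be summed.}
The function $\Pi_0b_j$ is a covariant killed by $X\wedge-$. Approximate it by Theorem~\ref{thm:cov}, and apply $\Pi_0$ to the approximants. This shows that $\Pi_0b_j$ is a limit of elements of $\ca M_{pol}$ of degree $j$.

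Choose generators of the algebra of polynomial first integrals that are homogeneous for this degree. Let $\rho$ be the sum of the squares of those of positive degree. It vanishes on $V_c$. By finite generation, the elements of $\ca M_{pol}$ of degree $j$ vanish on $\{\rho=0\}$ to an order that tends to infinity with $j$. The same then holds for $\Pi_0b_j$.

Fix $l$, and let $\chi$ be a cutoff. By the \L ojasiewicz inequality, on the ball of radius $l$ the distance to $\{\rho=0\}$ is at most $C\rho^c$ for some $c>0$. The derivatives of $\chi(\rho/\eps)$ of order at most $l$ are $O(\eps^{-l})$ there. So for all large $j$, the product $\chi(\rho/\eps)\Pi_0b_j$ tends to zero in $C^l$ on that ball as $\eps\to0$. We can therefore choose $\eps_j>0$ such that
$$
b'=\sum_j\chi(\rho/\eps_j)\,\Pi_0b_j
$$
converges in $C^\infty$. Approximating $\chi$ by polynomials, we see that $b'\in\overline{\ca M_{pol}}$. The Taylor series of $b'$ along $V_c$ is $\sum\Pi_0b_j$. Hence $b-b'$ is flat along $P_0$, and so along $P$ by Lemma~\ref{lem:prop}.
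\end{proof}

\end{document}
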